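\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\title{A Lang--Weil estimate with polynomial constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X \subset \bA^n$ be a geometrically integral variety of dimension $d$ over $\bF_q$, defined by equations of degree at most $D$. Suppose that two general points of $X$ lie on a curve of degree at most $\mu$ over the algebraic closure. We show that $X$ has at least $q^d-Bq^{d-1/2}$ smooth rational points, where $B$ is polynomial in $n$, $D$ and $\mu$. The constants in earlier general estimates grow with the degree of $X$, which can be exponential in $n$. No assumption is made on the singularities or the characteristic. We also prove an asymptotically matching upper bound outside a hypersurface of polynomial degree. The proof combines the trace of the Cartier operator with the Okounkov body of $X$ at its generic point.
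\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X \subset \bA^n$ be a geometrically integral closed subvariety over $\bF_q$, of dimension $d \ge 1$ and degree $\delta$. Lang and Weil \cite{LW} proved that $X$ has $q^d+O(q^{d-1/2})$ rational points. The explicit forms of their theorem produce a point only when $q$ exceeds a power of $\delta$. For a variety given by many equations this is very restrictive: $r$ quadrics typically define a variety of degree $2^r$.

An exponential threshold cannot be avoided in general, as curves of large genus show (Example~\ref{ex:curve}). The varieties that arise from forms in many variables, however, tend to contain many curves of small degree. One may hope that they behave better, even when they are very singular.

Let $D$ and $\mu$ be positive integers. We say that $X$ is {\bf generically defined in degree $D$} if there are $n-d$ polynomials over $\bF_q$ of degree at most $D$ that vanish on $X$ and whose differentials are independent at the generic point of $X$. This holds if the ideal of $X$ is generated in degrees at most $D$. We say that $X$ is {\bf $\mu$-connected} if a generic pair of points of $X$ lies on an irreducible curve in $X$ of degree at most $\mu$, over an algebraically closed extension field. For example, $X$ is $\mu$-connected in each of the following cases:
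\begin{itemize}
\item over $\overline{\bF}_q$, the smooth locus of the projective closure of $X$ contains a very free rational curve of degree $\mu$ (see \cite[\S II.3]{Ko});
\item over $\overline{\bF}_q$, there is a dominant rational map $(p_1/p_0, \ldots, p_n/p_0)$ from an affine space to $X$, with $\deg p_i \le \mu$.
\end{itemize}

\begin{question} \label{ques}
Suppose that $X$ is generically defined in degree $D$ and is $\mu$-connected. Does $X$ have a smooth rational point once $q$ exceeds a polynomial in $n$, $D$ and $\mu$?
\end{question}

We show that it does, and that the Lang--Weil lower bound already holds in this range.

\begin{theorem} \label{thm:lower}
Suppose that $X$ is generically defined in degree $D$ and is $\mu$-connected. Let $g$ be a polynomial over $\bF_q$ of degree at most $D$ that does not vanish identically on $X$. Then the number of smooth points $x \in X(\bF_q)$ with $g(x) \ne 0$ is at least
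\[
q^d-150\, n^3 D \mu \sqrt{\log 2\mu}\; q^{d-1/2}.
\]
\end{theorem}

The exponent $d-\tfrac12$ and the factor $D\mu$ are of the right order already for plane curves (Example~\ref{ex:fermat}). The corresponding upper bound for $|X(\bF_q)|$ is false (Example~\ref{ex:toric}), but the excess points always lie on a hypersurface of small degree:

\begin{theorem} \label{thm:upper}
Let $X$ be as in Theorem~\ref{thm:lower}, let $0<\epsilon<1$, and put $E=200\,n^4D^2\mu\,\epsilon^{-2}$. If $q \ge E$, then there is a polynomial $W$ over $\bF_q$ of degree at most $E$, not vanishing identically on $X$, such that
\[
|\{x \in X(\bF_q) : W(x) \ne 0\}| \le (1-\epsilon)^{-2} q^d.
\]
\end{theorem}

Theorem~\ref{thm:lower} applies to $g=W$ after enlarging $D$. Hence the open set $W \ne 0$ in $X$ has $(1+O(\epsilon))q^d$ rational points as soon as $q$ exceeds a polynomial in $n$, $D$, $\mu$ and $1/\epsilon$.

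\subsection{Overview of proof}

The connecting curves need not be defined over $\bF_q$, and we never count points on them. They are used only to verify the following condition.

\begin{definition} \label{def:mult}
A positive integer $\mu$ is a {\bf multiplicity bound} for $X$ if the following holds for all $j \ge 0$. Every polynomial of degree at most $j$, with coefficients in any extension of $\bF_q(X)$, either vanishes identically on $X$ or vanishes on $X$ to order at most $\mu j$ at the generic point.
\end{definition}

We prove both theorems under the weaker hypothesis that $\mu$ is a multiplicity bound.

Let $A_j$ be the space of functions on $X$ of degree at most $j$. Its dimension is about $\delta j^d/d!$. An element of $A_j$ is determined by a set $S$ of its Taylor coefficients at the generic point, where $|S|$ is only slightly larger than $\dim A_j$. Each of these coefficients has order at most $\mu j$.

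We show that very few functions of degree about $jq$ have all their Taylor coefficients in $S$ equal to zero at every smooth rational point. The reason is that such a function, composed with the Cartier operator and any differential operator supported in $S$, gives an operator of trace zero. These differential operators account for almost all linear maps on $A_j$, so this is a very strong constraint. It follows that the number of rational points is at least about $\dim A_{jq}/\dim A_j$. The degree $\delta$ cancels from this ratio, which is about $q^d$.

\subsection{Earlier work}

Cafure and Matera \cite{CM} proved that
\[
\bigl| |X(\bF_q)|-q^d \bigr| \le (\delta-1)(\delta-2)q^{d-1/2}+5\delta^{13/3}q^{d-1}
\]
for $q>2(d+1)\delta^2$. Ghorpade and Lachaud \cite{GL} gave explicit estimates by bounding Betti numbers; see \cite{WZ} for recent bounds of this kind. For complete intersections there are better error terms that depend on the codimension of the singular locus \cite{Ho,GL,CMP}. These give good thresholds when that codimension is comparable to $n$. When it is bounded, the thresholds are exponential in the number of equations. Example~\ref{ex:toric} shows that no two-sided estimate for $|X(\bF_q)|-q^d$ can answer Question~\ref{ques}.

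Every $X$ is $\delta$-connected, by Bertini's theorem. Thus, with no geometric hypothesis, Theorem~\ref{thm:lower} gives a smooth point for $q \gg n^6D^2\delta^2\log 2\delta$.

Our argument belongs to the tradition of the elementary method for curves due to Stepanov \cite{St}, Bombieri \cite{Bo} and St\"ohr--Voloch \cite{SV}. Lemma~\ref{lem:trace} is the easy part of the trace formulas of Fulton \cite{Fu} and Anderson \cite{An}. We also use Okounkov bodies \cite{LM} and a covering argument of Rogers \cite{Ro}.

\subsection{Forms over $p$-adic fields}

Exponential thresholds for smooth points are a familiar obstacle in work on Artin's conjecture. For instance, Heath-Brown \cite{HB} proved that $r$ quadratic forms in more than $4r$ variables over a $p$-adic field have a non-trivial common zero if the residue field has at least $(2r)^r$ elements. He does this by finding a nonsingular zero of a minimized reduction. Question~\ref{ques} is our formulation of the point-counting part of this obstacle. Hensel's lemma and Theorem~\ref{thm:lower}, with $g$ a suitable coordinate, give the following.

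\begin{corollary}
Let $f_1, \ldots, f_r$ be forms of degree at most $D$ in $n>r$ variables over the integers of a $p$-adic field with residue field $\bF_q$. Suppose the affine scheme defined by their reductions has a generically reduced component of codimension $r$ that is geometrically irreducible and $\mu$-connected. If $q>150^2 n^6D^2\mu^2\log 2\mu$, then the forms have a non-trivial common zero.
\end{corollary}

We have not been able to verify this hypothesis, with $\mu$ polynomial in $r$, for all minimized systems of quadratic forms. We therefore do not obtain a polynomial version of Heath-Brown's theorem.

\subsection{Outline of paper}

In \S\ref{sec:orders} we study orders of vanishing at the generic point, and in \S\ref{sec:cartier} the Cartier operator. Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved in \S\ref{sec:lower} and \S\ref{sec:upper}. The three examples are in \S\ref{sec:examples}.

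\subsection{Notation and terminology} \label{ss:note}

Put $k=\bF_q$ and $c=n-d$. Logarithms are natural. Both theorems are clear for $X=\bA^n$, by the Schwartz--Zippel bound, so we assume $c \ge 1$.

Fix $f_1, \ldots, f_c \in k[x_1, \ldots, x_n]$ of degree at most $D$ that generically define $X$. Order the variables so that the matrix $\mathsf M=(\partial f_i/\partial x_{d+l})_{1 \le i,l \le c}$ has determinant $J$ that is non-zero on $X$. Put
\[
t=(x_1, \ldots, x_d), \qquad U=X \cap \{J \ne 0\}, \qquad \rho=c(D-1), \qquad R=nD.
\]
Then $t \colon U \to \bA^d$ is \'etale, $\deg J \le \rho$, and $\rho+n \le R$.

Let $\Omega$ be an algebraic closure of $k(X)$, and let $\eta \in U(\Omega)$ be the tautological point. Put $A=\Omega[X]$, and let $K$ be its fraction field. For real $j$, let $A_j \subset A$ be the image of the polynomials of degree at most $j$, and put $H(j)=\dim_\Omega A_j$. Finally, put $v=\delta/d!$, so that $H(j) \sim vj^d$.

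\section{Orders of vanishing at the generic point} \label{sec:orders}

We begin with the only use of the connecting curves.

\begin{proposition}
If $X$ is $\mu$-connected, then $\mu$ is a multiplicity bound for $X$.
\end{proposition}

\begin{proof}
Let $u$ be a non-zero function on $X$ of degree at most $j$, defined over an extension of $k(X)$. Choose a point $\eta'$ of $X$ that is generic over that extension. Then $(\eta,\eta')$ is a generic pair over $k$, so it lies on an irreducible curve of degree at most $\mu$. Since $u(\eta') \ne 0$, the function $u$ has at most $\mu j$ zeros on the normalization of the curve, counted with multiplicity. Its order at a point above $\eta$ is at least its order on $X$ at $\eta$.
\end{proof}

From now on we assume only that $\mu$ is a multiplicity bound.

Since $t$ is \'etale on $U$, there is a unique $\Omega$-algebra map $\tau_w \colon K \to K[[w_1, \ldots, w_d]]$ that is the identity modulo $w$ and sends $t_i$ to $t_i+w_i$. Write
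\[
\tau_w(u)=\sum_{\beta \in \bN^d} \partial^\beta u \cdot w^\beta.
\]
The $\partial^\beta$ are the Hasse derivatives. They preserve $A[1/J]$ and $k(X)$, and we have $\tau_w \tau_{w'}=\tau_{w+w'}$. For $x \in U(\Omega)$ and $u \in A$, the values $\partial^\beta u(x)$ are the Taylor coefficients of $u$ at $x$ in the coordinates $t-t(x)$.

\begin{lemma} \label{lem:deriv}
If $u \in A_j$ then $J^{2|\beta|}\partial^\beta u \in A_{j+2\rho|\beta|}$.
\end{lemma}

\begin{proof}
Let $\zeta=(\zeta_1, \ldots, \zeta_d)$ be variables. Say that a series in $A[[\zeta]]$ has weight at most $a$ if its coefficient of $\zeta^\beta$ lies in $A_{a+2\rho|\beta|}$ for all $\beta$. Put $y=(x_{d+1}, \ldots, x_n)$. We solve the equations $f_i(t+J^2\zeta,\, y+J\omega)=0$ for a vector $\omega$ of series without constant term.

By Taylor's formula the equations read $J\mathsf M\omega+J^2\mathsf R(\zeta,\omega)=0$. Here each entry of $\mathsf R$ is a sum of terms
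\[
a\, J^{2|\gamma|+|\gamma'|-2} \zeta^\gamma \omega^{\gamma'}, \qquad a \in A_{D-|\gamma|-|\gamma'|}, \quad 2|\gamma|+|\gamma'| \ge 2.
\]
It suffices to solve $\omega=-\adj(\mathsf M)\mathsf R(\zeta,\omega)$. Iteration from $\omega=0$ converges $\zeta$-adically to a solution. If $\omega$ has weight at most $1-\rho$, then each displayed term has weight at most $D-2\rho$. The entries of $\adj(\mathsf M)$ have degree at most $\rho-D+1$. So every iterate, and hence the solution, has weight at most $1-\rho$.

By uniqueness, $\tau_{J^2\zeta}(y)=y+J\omega$. Thus $\tau_{J^2\zeta}(x_i)$ has weight at most $1$ for every $i$, and $\tau_{J^2\zeta}(u)$ has weight at most $j$.
\end{proof}

Put $z_i=t_i-t_i(\eta) \in A_1$. Expansion at $\eta$ embeds $A$ in $\Omega[[z]]$. Order $\bN^d$ by total degree and then lexicographically. For $u \ne 0$, let $\nu(u)$ be the smallest exponent occurring in the expansion of $u$. This extends to a valuation $\nu \colon K^\times \to \bZ^d$.

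For integers $j \ge 0$, put $\Gamma_j=\nu(A_j \setminus \{0\})$. Then $|\Gamma_j|=H(j)$ and $\Gamma_i+\Gamma_j \subset \Gamma_{i+j}$. The set $\Gamma_1$ contains $0$ and the standard basis vectors, and $|\beta| \le \mu j$ for all $\beta \in \Gamma_j$. Define
\[
\Delta=\overline{\textstyle\bigcup_{j \ge 1} j^{-1}\Gamma_j} \subset \bR^d, \qquad S_j=j\Delta \cap \bZ^d.
\]
The set $\Delta$ is the Okounkov body. It is compact and convex, we have $\Gamma_j \subset S_j$, and $|\beta| \le \mu j$ for $\beta \in S_j$.

We use the following result \cite[Proposition~2.1]{LM}. Suppose that a graded subsemigroup $\bigcup_j \Gamma_j \times \{j\}$ of $\bN^{d+1}$ has $\Gamma_0=\{0\}$, generates $\bZ^{d+1}$ as a group, and lies in a semigroup generated by finitely many elements of degree one. Then $|\Gamma_j|/j^d$ tends to the volume of $\Delta$. In our situation, this says that $\Delta$ has volume $v$.

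A subset of $\bN^d$ is a {\bf down-set} if it is closed under decreasing coordinates. The next proof differentiates with respect to the base point, an idea familiar from \cite{EKL}. For related results in characteristic zero, see \cite{FL}.

\begin{proposition} \label{prop:down}
Each $S_j$ is a down-set.
\end{proposition}

\begin{proof}
Since $\Delta$ is convex, it suffices to show that each $\Gamma_j$ is stable under replacing one coordinate by $0$. Let $\alpha \in \Gamma_j$. The set of leading exponents of a space of series does not change under field extension. So $\alpha=\nu(u)$ for some $u=\sum_l c_l \otimes a_l$, where the scalars $c_l$ lie in $k(X) \subset \Omega$ and the $a_l \in k[X]$ have degree at most $j$. The expansion of $u$ is $\sum_l c_l\tau_z(a_l) \in k(X)[[z]]$. Let $P(z)$ be its lowest homogeneous part.

For $\gamma \in \bN^d$, put $u_\gamma=\sum_l \partial^\gamma c_l \otimes a_l \in A_j$. Identifying functions with their expansions, we have
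\[
\sum_\gamma u_\gamma w^\gamma=\sum_l \tau_w(c_l)\tau_z(a_l)=\tau_w\Bigl(\sum_l c_l\,\tau_{z-w}(a_l)\Bigr),
\]
where the outer $\tau_w$ acts on coefficients. The right side is $P(z-w)$ plus terms of higher total degree in $(z,w)$.

Let $\gamma$ have $i$th coordinate $\alpha_i$ and all other coordinates $0$. The coefficient of $w^\gamma$ in $(z-w)^{\alpha'}$ is $\pm\binom{\alpha'_i}{\alpha_i}z^{\alpha'-\gamma}$. For $\alpha'=\alpha$ this is $\pm z^{\alpha-\gamma}$, in every characteristic. Hence $\nu(u_\gamma)=\alpha-\gamma$.
\end{proof}

We next estimate the Hilbert function. The lower bound is of a standard type (compare \cite{CP}), and we include its proof.

\begin{proposition} \label{prop:hilb}
For every integer $j \ge \rho$ we have
\[
v(j-\rho)^d \le H(j) \le |S_j| \le v(j+d)^d.
\]
\end{proposition}

\begin{proof}
The unit cube lies in $d\Delta$, so $S_j+[0,1)^d \subset (j+d)\Delta$. This gives the upper bound.

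For the lower bound, choose general affine-linear functions $\ell_1, \ldots, \ell_d$ over $\Omega$. Their common zero set $\Lambda$ meets $X$ transversally in $\delta$ points, all lying in $U$. Let $y_1, \ldots, y_c$ be coordinates on $\Lambda$. For each of these points $P$, write
\[
f_i|_\Lambda=\sum_{l=1}^c f_{il}\cdot(y_l-y_l(P)), \qquad \deg f_{il} \le D-1.
\]
The determinant of $(f_{il})$ has degree at most $\rho$. It is non-zero at $P$, by transversality, and it vanishes at every other common zero of the $f_i$ in $\Lambda$. Extend it to an element $b_P \in A_\rho$.

The map $\ell \colon X \to \bA^d$ is \'etale at all $\delta$ points. Expanding each $b_P$ at each point gives a square matrix over $\Omega[[\ell]]$, whose constant term is an invertible diagonal matrix. So the $b_P$ are linearly independent over $\Omega[\ell]$. Therefore $H(j) \ge \delta\binom{j-\rho+d}{d} \ge v(j-\rho)^d$.
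\end{proof}

Bernoulli's inequality and the bound $d+\rho \le R$ now give:

\begin{corollary} \label{cor:ratio}
For integers $\rho \le a \le b$ with $b \ge 1$,
\[
\frac{H(a)}{H(b)} \ge \frac{H(a)}{|S_b|} \ge 1-\frac{d(b-a+R)}{b}.
\]
\end{corollary}

\begin{lemma} \label{lem:wronskian}
For any basis $(u_i)$ of $A_j$, the square matrix $(\partial^\beta u_i)_{\beta \in \Gamma_j,\, i}$ is invertible over $K$.
\end{lemma}

\begin{proof}
We may choose a basis on which $\nu$ takes distinct values. The value of the matrix at $\eta$ is then triangular, with non-zero diagonal entries.
\end{proof}

\section{The Cartier operator} \label{sec:cartier}

Let $F \colon K \to K$ be the $\Omega$-algebra map with $F(x_i)=x_i^q$. Its image is $K^q$. The monomials $t^\alpha$ with $0 \le \alpha_i<q$ form a basis of $K$ over $K^q$. Define $\Omega$-linear maps $C,T \colon K \to K$ by
\[
C\Bigl(\sum_\alpha t^\alpha F(u_\alpha)\Bigr)=u_{(q-1, \ldots, q-1)}, \qquad T(u)=J\cdot C(u/J).
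\]
Both maps are non-zero, and $T(F(a)u)=aT(u)$ for $a,u \in K$. The first lemma is the usual adjunction formula, in the form underlying Fedder's criterion \cite{Fe}.

\begin{lemma} \label{lem:Tdeg}
We have $T(A_j) \subset A_{j/q+\rho}$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the analogue of $C$ for $\bA^n$ with coordinates $x_1, \ldots, x_n$. The map $u\,dx \mapsto \Psi(u)\,dx$ is the trace of the relative $q$-Frobenius on top forms. It is therefore given by the same rule in every system of \'etale coordinates defined over $k$ \cite[\S 1.3]{BK}. We use the coordinates $(t,f_1, \ldots, f_c)$ on the open set $J \ne 0$ of $\bA^n$. There we have $dt \wedge df=J\,dx$.

Let $u$ be a polynomial, and write $u/J=\sum t^\alpha f^\gamma F(u_{\alpha,\gamma})$, with all exponents less than $q$. Put $\alpha_0=(q-1, \ldots, q-1)$. Then
\[
\Psi\bigl((f_1\cdots f_c)^{q-1}u\bigr)=J\,u_{\alpha_0,0},
\]
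and the right side restricts to $T(u)$ on $X$. If $\deg u \le j$, the left side is a polynomial of degree at most $(j+(q-1)(cD-n))/q \le j/q+\rho$.
\end{proof}

For $h \in A$, define $T_h \colon A \to A$ by $T_h(u)=T(hu)$. By Lemma~\ref{lem:Tdeg}, it maps $A_i$ into $A_{i-1}$ for all large $i$. So its trace on $A_i$ is independent of $i$ for large $i$. We denote this trace by $\Tr(h)$.

\begin{lemma} \label{lem:trace}
If $h \in A$ vanishes at every point of $X(k)$, then $\Tr(h)=0$.
\end{lemma}

\begin{proof}
Let $a \in A$ and let $i$ be large. Consider $T_a \colon A_{i+1} \to A_i$ and multiplication by $x_l$ from $A_i$ to $A_{i+1}$. Their two composites are $T_{x_l^qa}$ and $T_{x_la}$, and these have the same trace. Thus $\Tr$ vanishes on the ideal generated by the $x_l^q-x_l$. The quotient of $A$ by this ideal is a quotient of the ring of $\Omega$-valued functions on $k^n$, so it is reduced. The ideal is therefore the vanishing ideal of $X(k)$.
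\end{proof}

\begin{lemma}[Integration by parts] \label{lem:parts}
If $|\beta|<q$, then $C(a\,\partial^\beta u)=(-1)^{|\beta|}C(u\,\partial^\beta a)$ for all $a,u \in K$.
\end{lemma}

\begin{proof}
Extend $C$ and $\tau_w$ linearly in $w$ to the ring $K[w]/(w_1^q, \ldots, w_d^q)$. There $\tau_w$ is a $K^q$-linear automorphism with inverse $\tau_{-w}$. Checking on the basis $t^\alpha$ shows that $C \circ \tau_w=C$. Hence $C(a\,\tau_w(u))=C(\tau_{-w}(a)\,u)$. Now compare coefficients of $w^\beta$.
\end{proof}

For a down-set $S \subset \bN^d$, put
\[
I(S)=\{h \in A : \partial^\beta h(x)=0 \text{ for all $\beta \in S$ and $x \in U(k)$}\}.
\]
By the Leibniz rule, this is an ideal of $A$.

\begin{proposition} \label{prop:tracezero}
Let $S$ be a down-set, and let $s<q$ be an integer with $|\beta| \le s$ for all $\beta \in S$. Let $h \in I(S)$ and $\beta \in S$. Then the operator
\[
u \mapsto T(J^{3s+2}h\,\partial^\beta u)
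\]
on $A$ has trace zero on $A_i$ for all large $i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:parts}, the operator is $u \mapsto T(h'u)$, where $h'=\pm J\,\partial^\beta(J^{3s+1}h)$. Expand $h'$ by the Leibniz rule. In each term, at least $2s+1$ of the $3s+1$ factors $J$ are not differentiated. The product of the remaining factors lies in $J^{-2s}A$, by Lemma~\ref{lem:deriv}. So $h' \in JA$, and $h'$ vanishes outside $U$. It vanishes on $U(k)$ because $J^{3s+1}h \in I(S)$. Now apply Lemma~\ref{lem:trace}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}} \label{sec:lower}

We need a finite version of the covering argument of Rogers \cite{Ro}.

\begin{lemma} \label{lem:cover}
Let $G$ be a finite abelian group, and let $Q \subset B \subset G$ be non-empty sets such that $-Q$ is a translate of $Q$. Then $G$ is covered by at most
\[
\frac{|G|}{|B|}\Bigl(2+\log\frac{|B|}{|Q|}\Bigr)
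\]
translates of $B+Q$.
\end{lemma}

\begin{proof}
Choose $\lceil (|G|/|B|)\log(|B|/|Q|) \rceil$ translates of $B$ independently at random. For some choice, at most $|G||Q|/|B|$ points are uncovered. Take a maximal family of disjoint translates of $Q$ inside the uncovered set. It has at most $|G|/|B|$ members. Enlarge each member to a translate of $B$.

For every $x \in G$, the set $x+Q$ now meets one of the chosen translates $a+B$. Then $x \in a+B-Q$, which is a translate of $B+Q$.
\end{proof}

Put $\kappa=4d\log(8\mu d^2)$, and note that $\kappa \ge 8$.

\begin{proposition} \label{prop:main}
We have $|U(k)| \ge q^d-21\,dR\mu\sqrt{\kappa}\;q^{d-1/2}$.
\end{proposition}

\begin{proof}
We may assume $\sqrt q \ge 21\,dR\mu\sqrt\kappa$. Put
\[
j=\Bigl\lceil \frac{\sqrt{q/\kappa}}{\mu} \Bigr\rceil, \quad s=\mu j, \quad M=j-d-\rho-2, \quad m'=\Bigl\lfloor \frac{q-1}{\mu} \Bigr\rfloor, \quad m=m'-j-2\rho s.
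\]
The assumption on $q$ gives
\begin{equation} \label{eq:sizes}
21dR \le j \le \frac{2\sqrt{q/\kappa}}{\mu}, \qquad m' \ge \frac{q}{2\mu} \ge 42\,dR\mu j.
\end{equation}
We also have $m'-m \le 2R\mu j$. In particular $M \ge 1$, $m \ge \rho$, $s<q$ and $(s+2)\rho \le q$.

\medskip
\noindent{\it Step 1: spanning $K$ over $K^q$.}
Since $\mu m'<q$, we may view $\Gamma_{m'}$ as a subset of $G=(\bZ/q\bZ)^d$. Put
\[
b=\lfloor m'/(4d^2) \rfloor, \qquad Q=\{0, \ldots, b\}^d, \qquad B=\Gamma_{m'-db}.
\]
Then $Q \subset \Gamma_{db} \subset B$ and $B+Q \subset \Gamma_{m'}$. We have $|Q| \ge (q/(8\mu d^2))^d$ and $|B| \le q^d$. Corollary~\ref{cor:ratio} and \eqref{eq:sizes} give $|B| \ge H(m')/2$.

By Lemma~\ref{lem:cover}, there are $\gamma_1, \ldots, \gamma_L \in \{0, \ldots, q-1\}^d$ such that the sets $\gamma_l+\Gamma_{m'}$ cover $G$, and
\begin{equation} \label{eq:L}
L\,H(m') \le 2q^d\bigl(2+d\log(8\mu d^2)\bigr) \le \kappa q^d.
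\end{equation}
Elements of $K$ whose valuations are distinct modulo $q$ are linearly independent over $K^q$. Since $[K:K^q]=q^d$, the spaces $z^{\gamma_l}A_{m'}$ together span $K$ over $K^q$.

\medskip
\noindent{\it Step 2: differential operators.}
Let $\mathcal D$ be the space of operators
\[
P=\sum_{\beta \in \Gamma_j} a_\beta J^{2s}\partial^\beta, \qquad a_\beta \in A_m.
\]
By Lemma~\ref{lem:deriv}, such an operator maps $A_i$ into $A_{m'+i-j}$. By Lemma~\ref{lem:wronskian}, its restriction to $A_j$ determines the $a_\beta$. So $\mathcal D$ embeds in $\Hom(A_j,A_{m'})$ as a subspace of dimension $H(j)H(m)$.

Let $\mathcal D^\perp \subset \Hom(A_{m'},A_j)$ be its annihilator under the trace pairing. Then
\begin{equation} \label{eq:perp}
\dim \mathcal D^\perp=H(j)\bigl(H(m')-H(m)\bigr).
\end{equation}

\medskip
\noindent{\it Step 3: functions with vanishing jets.}
By Proposition~\ref{prop:down}, the ideal $I(S_j)$ is defined. Put $V=I(S_j) \cap A_{Mq}$. Counting linear conditions gives
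\begin{equation} \label{eq:V}
\dim V \ge H(Mq)-|U(k)|\cdot|S_j|.
\end{equation}
For $h \in V$ and $1 \le l \le L$, define
\[
\theta_{h,l}(u)=T(J^{s+2}z^{\gamma_l}h\,u).
\]
The multiplier $J^{s+2}z^{\gamma_l}h$ lies in $A_{(M+d+1)q}$, and $m'<q$. So Lemma~\ref{lem:Tdeg} shows that $\theta_{h,l}$ maps $A_{m'+a}$ into $A_{j+a/q}$ for every $a \ge 0$. In particular it defines an element of $\Hom(A_{m'},A_j)$.

We claim that this element lies in $\mathcal D^\perp$. Let $P \in \mathcal D$. Then
\[
\theta_{h,l}(Pu)=\sum_{\beta \in \Gamma_j} T\bigl(J^{3s+2}\,(a_\beta z^{\gamma_l}h)\,\partial^\beta u\bigr),
\]
and each $a_\beta z^{\gamma_l}h$ lies in $I(S_j)$. By Proposition~\ref{prop:tracezero}, the operator $\theta_{h,l}P$ has trace zero on $A_i$ for large $i$. It maps $A_i$ into $A_{j+(i-j)/q}$ for all $i \ge j$, so it is nilpotent on $A_i/A_j$. Hence its trace on $A_j$ is zero, which proves the claim.

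We have obtained a linear map
\[
V \to (\mathcal D^\perp)^L, \qquad h \mapsto (\theta_{h,1}, \ldots, \theta_{h,L}).
\]
Suppose that $h$ is in its kernel. By Step~1 and the rule $T(F(a)u)=aT(u)$, we have $T(J^{s+2}hK)=0$. Since $T \ne 0$, this forces $h=0$. So the map is injective.

\medskip
\noindent{\it Step 4: the count.}
The injectivity, \eqref{eq:perp} and \eqref{eq:V} give
\[
H(Mq) \le |U(k)|\cdot|S_j|+L\,H(j)\bigl(H(m')-H(m)\bigr).
\]
By Proposition~\ref{prop:hilb}, we have $H(j) \le |S_j| \le v(j+d)^d$ and $H(Mq) \ge v(M-1)^dq^d$. Dividing by $v(j+d)^dq^d$ and using \eqref{eq:L}, we find
\[
\frac{|U(k)|}{q^d} \ge \Bigl(\frac{M-1}{j+d}\Bigr)^d-\kappa\Bigl(1-\frac{H(m)}{H(m')}\Bigr).
\]
The first term is at least
\[
1-\frac{d(2d+\rho+3)}{j} \ge 1-\frac{5dR}{j} \ge 1-5\,dR\mu\sqrt{\kappa/q}.
\]
By Corollary~\ref{cor:ratio} and \eqref{eq:sizes}, the term subtracted is at most
\[
\frac{4\kappa\, dR\mu j}{m'} \le \frac{8\kappa\, dR\mu^2j}{q} \le 16\,dR\mu\sqrt{\kappa/q}.
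\]
The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replace $f_1$ by $gf_1$, and $D$ by $2D$. On $X$, this replaces $J$ by $gJ$. So every point of the new set $U$ is a smooth point of $X$ at which $g \ne 0$. Apply Proposition~\ref{prop:main} with $R=2nD$. Since $\log(8\mu d^2) \le 3d\log 2\mu$, we have $\kappa \le 12d^2\log 2\mu$. Finally, $d \le n$ and $42\sqrt{12}<150$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}} \label{sec:upper}

The upper bound uses only \S\ref{sec:orders} and the map $F$. Put
\[
j=\lceil 8dR/\epsilon \rceil, \quad s=\mu j, \quad m'=\lceil 16\,dR\mu j/\epsilon \rceil, \quad m=m'-j-2\rho s, \quad S=S_j.
\]
Then $m \ge \rho$ and $m'+\rho \le E \le q$. Corollary~\ref{cor:ratio} gives $H(j) \ge (1-\epsilon/8)|S|$ and $H(m) \ge (1-\epsilon/4)H(m')$. Hence
\begin{equation} \label{eq:nearly}
H(j)H(m)>(1-\epsilon)\,|S|\,H(m').
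\end{equation}

For $\xi=\sum_i a_i \otimes u_i \in A_m \otimes A_j$ and $\beta \in \bN^d$, put
\[
c_\beta(\xi)=J^{2s}\sum_i a_i\,\partial^\beta u_i.
\]
For $\beta \in S$ this lies in $A_{m'}$, by Lemma~\ref{lem:deriv}. The map $\xi \mapsto (c_\beta(\xi))_{\beta \in S}$ is injective, by Lemma~\ref{lem:wronskian}. For $\beta \in S$, let $I_\beta \subset A_{m'}$ be the space of values $c_\beta(\xi)$, where $\xi$ satisfies $c_{\beta'}(\xi)=0$ for all $\beta' \in S$ that precede $\beta$ in our order. Then
\begin{equation} \label{eq:sumI}
\sum_{\beta \in S}\dim I_\beta=H(j)H(m).
\end{equation}
Call a point $x \in U(k)$ {\bf bad} if at least $\epsilon|S|$ of the spaces $I_\beta$ vanish at $x$, and {\bf good} otherwise.

\begin{lemma} \label{lem:bad}
Some polynomial over $k$ of degree at most $m'$ vanishes at all bad points but does not vanish identically on $X$.
\end{lemma}

\begin{proof}
Suppose not. The bad points are $k$-rational, so evaluation at them is injective on $A_{m'}$. Choose a set $Z$ of $H(m')$ bad points such that $A_{m'} \to \Omega^Z$ is an isomorphism. The codimension of $I_\beta$ in $A_{m'}$ is at least the number of points of $Z$ at which $I_\beta$ vanishes. Summing over $\beta$ and using \eqref{eq:sumI} gives
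\[
|S|\,H(m')-H(j)H(m) \ge \epsilon\,|S|\,H(m').
\]
This contradicts \eqref{eq:nearly}.
\end{proof}

\begin{lemma} \label{lem:good}
There are at most $(1-\epsilon)^{-2}q^d$ good points.
\end{lemma}

\begin{proof}
At each $x \in U(k)$, the functions $\zeta_i=t_i^q-t_i$ are local coordinates. In the completed local ring at $x$ we have
\[
F(u)=\sum_\beta \partial^\beta u\cdot\zeta^\beta \qquad (u \in A).
\]
Indeed, both sides are algebra maps that send $t_i$ to $t_i^q$ and reduce to evaluation at $x$, and $t$ is \'etale at $x$.

Put $a=(j+n+1)q$. Let $\pi \colon A_a \to \Omega^{U(k) \times S}$ record the coefficient of $\zeta^\beta$ in the expansion at $x$, for each $x \in U(k)$ and $\beta \in S$. For $b \in A_{nq}$ and $\xi=\sum_i a_i \otimes u_i$ as above, the function
\[
b\,J^{2s}\sum_i a_iF(u_i)
\]
lies in $A_a$. Near each $x \in U(k)$ it equals $b\sum_{\beta} c_{\beta}(\xi)\zeta^{\beta}$.

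Fix $\beta \in S$, and suppose that $c_{\beta'}(\xi)=0$ for all earlier $\beta' \in S$. Since $S$ is a down-set, the coordinates of the image under $\pi$ indexed by these $\beta'$ vanish. The coordinate indexed by $(x,\beta)$ is $b(x)\,c_\beta(\xi)(x)$. The values of $b$ on $U(k)$ can be prescribed arbitrarily. Therefore the rank of $\pi$ is at least the number of pairs $(x,\beta)$ such that $I_\beta$ does not vanish at $x$.

If there are $N$ good points, it follows that $(1-\epsilon)|S|N \le H(a)$. Proposition~\ref{prop:hilb} now gives
\[
(1-\epsilon)N \le q^d\Bigl(\frac{j+n+2}{j-\rho}\Bigr)^d \le \frac{q^d}{1-3dR/j} \le \frac{q^d}{1-\epsilon}. \qedhere
\]
\end{proof}

Let $W$ be the product of $J$ with the polynomial of Lemma~\ref{lem:bad}. It has degree at most $E$, and every point of $X(k)$ at which $W \ne 0$ is good. Theorem~\ref{thm:upper} follows from Lemma~\ref{lem:good}.

\section{Three examples} \label{sec:examples}

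\begin{example}[Some geometric hypothesis is necessary] \label{ex:curve}
Let $q$ be odd. At least a third of the elements of $\bF_q$ are non-squares. By a greedy choice, there are distinct $a_1, \ldots, a_r \in \bF_q$, with $r \le 1+3\log q$, such that for every $x \in \bF_q$ some $x-a_i$ is a non-square. The curve
\[
y_i^2=x-a_i \qquad (1 \le i \le r)
\]
in $\bA^{r+1}$ is geometrically integral, by Kummer theory, and is defined by quadrics. It has no rational point, although $q$ is exponentially large in $r$.
\end{example}

\begin{example}[The hypersurface in Theorem~\ref{thm:upper} is necessary] \label{ex:toric}
Let $X \subset \bA^{2r+1}$ be defined by
\[
u_iv_i=x^2 \qquad (1 \le i \le r).
\]
The locus $x \ne 0$ is a torus of dimension $d=r+1$, and the locus $x=0$ has dimension $r$. So $X$ is a geometrically integral complete intersection. The parametrization $(x,u_i,x^2/u_i)$ shows that it is $(r+1)$-connected. On the other hand,
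\[
|X(\bF_q)|=(q-1)^{r+1}+(2q-1)^r.
\]
This exceeds $q^d$ by an exponential factor when $q$ is polynomial in $r$. All of the excess lies on the hyperplane $x=0$.
\end{example}

\begin{example}[Sharpness for plane curves] \label{ex:fermat}
Let $\ell$ be a prime power and let $q$ be a power of $\ell^4$. The projective Fermat curve of degree $\ell+1$ has exactly $q+1-\ell(\ell-1)\sqrt q$ points over $\bF_q$. For its affine part we have $n=2$, and we may take $D=\mu=\ell+1$. In this case the error term of Theorem~\ref{thm:lower} is therefore optimal up to a factor $O(\sqrt{\log 2\mu})$.
\end{example}

\end{document}
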